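# Sharp bounds on incoherent charge transport in an organic polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a polariton condensate can change the rate of charge hopping in an organic material. Numerical studies of small systems have found changes of two orders of magnitude, but the limits of this effect were not known. For the Holstein–Tavis–Cummings model with non-negative hopping amplitudes, we prove upper and lower bounds on the total rate, including all polaritonic, dark and vibrationally excited final states. The bounds hold for any number of molecules, excitation density, detuning, Rabi splitting and temperature, starting from either the ground state or a thermal state. For one vibrational mode, or many modes with proportional displacements, both bounds are sharp. The largest rate is reached in the polaron decoupling limit, at an excited fraction fixed by molecular parameters. The smallest is the slower of the two bare rates. This gives an exact criterion for when a cavity can enhance hopping. Starting from the ground state, the upper bound also survives arbitrary electronic disorder, excitonic interactions and multiple cavity modes.

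## I. Introduction

Charge moves through most organic films by hopping, at a rate controlled by the overlap between the vibrational states of neutral and charged molecules [1]. Strong matter-light coupling changes the vibrational state of the neutral molecules, and so offers a way to control this rate. In this paper we ask how much control is possible.

Herrera and Spano [2] showed that a large Rabi splitting decouples an exciton from its vibrational dressing, and that this can change electron transfer rates by orders of magnitude. This polaron decoupling was studied further for a single excitation in Refs. [3,4]. Other work has treated cavities that couple directly to the transferred charge, using the golden rule [5] or exact dynamics for one or two molecules [6], and reactions driven by condensates of vibrational polaritons [7]. The regimes in which mean-field and single-excitation descriptions apply were recently mapped in Ref. [8]. Ohata *et al.* [9] bounded the modulation of a golden-rule rate by optimizing over a given space of interaction operators. Here, by contrast, the hopping operator is fixed and we optimize over the many-body Hamiltonian.

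The closest work is that of Zeb, Kirton and Keeling [10], whose model we use. They considered hopping at finite excitation density, and argued that the process between ground states dominates. Evaluating that process numerically for ten molecules with one vibrational mode, they found that its rate can change by two orders of magnitude. Their calculation does not show whether other parameters, larger systems or excited states could do better. They also left open the role of low-frequency modes, which are thermally populated.

We address these questions by finding the range of the total rate. The rate in the polaron decoupling limit is elementary, and its mechanism is that of Ref. [2]. The new result is that, when one optimizes over the condensate, nothing outside the range of that limit can occur. The proof uses no mean-field approximation, variational ansatz or expansion in the matter-light coupling.

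Section II defines the model and the rates, and Sec. III evaluates them in the decoupling limit. Section IV states and proves the bounds. Section V discusses what they imply for the control of hopping. Appendices give the path expansion, a Gaussian identity, and the convergence to the decoupling limit.

## II. Model

### A. Active and charged molecules

We consider $N$ optically active molecules with exciton occupations $n_m=\sigma_m^+\sigma_m^-$, each with finitely many vibrational modes $\mu$. Setting $\hbar=1$, the Holstein–Tavis–Cummings (HTC) Hamiltonian is

$$
H=W+\sum_{m,\mu}\omega_\mu\left[b_{m\mu}^\dagger b_{m\mu}-\lambda_\mu n_m\,(b_{m\mu}^\dagger+b_{m\mu})\right],\tag{1}
$$

$$
W=\omega_c a^\dagger a+\sum_m\left[\omega_0n_m+\frac{\omega_R}{\sqrt N}(\sigma_m^+a+\sigma_m^-a^\dagger)\right].\tag{2}
$$

We fix the excitation number $N_{ex}=a^\dagger a+\sum_mn_m\ge1$, so that $W$ is a finite matrix. We take $\omega_R>0$, and write $\rho_{ex}=N_{ex}/N$ and $\delta=\omega_c-\omega_0$. A charged molecule does not couple to light. Up to a constant, its Hamiltonian is

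$$
H_D=\sum_\mu\omega_\mu(b_\mu^\dagger-d_\mu)(b_\mu-d_\mu).\tag{3}
$$

All displacements are real. For a single mode, $d$ is the parameter $\lambda_D$ of Ref. [10].

We call $W$ *sign-free* if its off-diagonal elements are non-positive in a basis that diagonalizes all the $n_m$. Equation (2) is sign-free after $a\to-a$. The same is true with arbitrary disorder in the molecular energies and cavity couplings.

### B. Hopping rates

Let the charge hop from molecule 1 to molecule 2. The Hamiltonians before and after the hop are

$$
H_i=H[b_2]+H_D[b_1],\qquad H_f=H[b_1]+H_D[b_2],
$$

where the argument shows which molecule's vibrations enter each term. Following Ref. [10], we identify the electronic state of the active molecule before and after the hop, and call its occupation $n$. The hopping operator is then

$$
\hat J=J(n),\qquad J(p)=J^L(1-p)+J^Hp.\tag{4}
$$

Here $J^L$ and $J^H$ are the amplitudes of the LUMO and HOMO channels. Unless stated otherwise they are non-negative and not both zero.

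We consider two rates. The first is that of Ref. [10], in which the system starts in its ground state $\Psi_i$, of energy $E_g$, and each final state carries a Boltzmann factor:

$$
R=\sum_f|\langle f|\hat J|\Psi_i\rangle|^2e^{-\beta(E_f-E_g)}
=\langle\Psi_i|\hat Je^{-\beta(H_f-E_g)}\hat J|\Psi_i\rangle.\tag{5}
$$

As $\beta\to\infty$, $R$ decreases to the squared matrix element between ground states.

The second allows for thermal population of the initial states. With $Z=\operatorname{Tr}e^{-\beta H_i}$,

$$
\Gamma=\frac1Z\sum_{i,f}|\langle f|\hat J|i\rangle|^2e^{-\beta(E_i+E_f)/2}.\tag{6}
$$

This quantity controls the usual thermal rates. Since $\min(e^{-\beta E_i},e^{-\beta E_f})\le e^{-\beta(E_i+E_f)/2}$, the thermally averaged Miller–Abrahams rate [11] is at most $\Gamma$. For an additional classical bath with reorganization energy $\Lambda$, the Marcus rate [12] is

$$
\sqrt{\frac{\pi\beta}{\Lambda}}\;\frac{e^{-\beta\Lambda/4}}{Z}\sum_{i,f}|\langle f|\hat J|i\rangle|^2e^{-\beta(E_i+E_f)/2}e^{-\beta(E_f-E_i)^2/4\Lambda}.
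$$

This is at most $\sqrt{\pi\beta/\Lambda}\,e^{-\beta\Lambda/4}\,\Gamma$, and the ratio of the two tends to one at large $\Lambda$.

Both rates are values of an imaginary-time correlation function of the kind used by Wolynes [13],

$$
C(\tau,\tau')=\frac{\operatorname{Tr}[\hat Je^{-\tau H_f}\hat Je^{-\tau'H_i}]}{\operatorname{Tr}e^{-(\tau+\tau')H_i}},\tag{7}
$$

namely $R=C(\beta,\infty)$ and $\Gamma=C(\beta/2,\beta/2)$. We write $\mathcal R$ for either rate. Temperature will enter through

$$
\gamma_\mu=\frac{2}{\coth(\omega_\mu\tau/2)+\coth(\omega_\mu\tau'/2)}
=\begin{cases}1-e^{-\beta\omega_\mu}&\text{for }R,\\ \tanh(\beta\omega_\mu/4)&\text{for }\Gamma.\end{cases}\tag{8}
$$

## III. Hopping in the polaron decoupling limit

In this section we consider the simplest case, $\omega_R\to\infty$ at fixed $\delta/\omega_R$. The electrons and photons are then frozen into the ground state of $W$, in which each molecule is excited with some probability $p$. The vibrations feel the average displacement $p\lambda_\mu$, and the hopping amplitude is $J(p)$. As shown in Appendix C, the rate converges to

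$$
\mathcal R_\infty(p)=J(p)^2\exp\Big[-2\sum_\mu\gamma_\mu(d_\mu-p\lambda_\mu)^2\Big].\tag{9}
$$

By varying $\delta/\omega_R$ one reaches every $p$ between $0$ and $\min(1,\rho_{ex})$, at any $N$.

The endpoint values $\mathcal R_L=\mathcal R_\infty(0)$ and $\mathcal R_H=\mathcal R_\infty(1)$ are the bare rates, for hopping onto an unexcited or an excited molecule without a cavity. Since $\ln\mathcal R_\infty$ is concave, its minimum on $[0,1]$ is at an endpoint. We denote a point where it is maximal by $p_*$.

We call the modes *aligned* if the numbers $\lambda_\mu(d_\mu-p_*\lambda_\mu)$ are all non-negative or all non-positive. This always holds for a single mode. It also holds for any set of frequencies if $d_\mu=\eta\lambda_\mu$ with a common $\eta$. Other cases are discussed in Sec. V B.

## IV. Hopping at arbitrary matter-light coupling

### A. Range of the hopping rate

Our main result is the following. *For the HTC model with aligned modes, and for all $N$, $N_{ex}$, $\delta$, $\omega_R$ and $\beta$, both $R$ and $\Gamma$ obey*

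$$
\boxed{\;\mathcal R_L^{\,1-p_\uparrow}\,\mathcal R_H^{\,p_\uparrow}\;\le\;\mathcal R\;\le\;\max_{0\le p\le1}\mathcal R_\infty(p)\;}\tag{10}
$$

*where $p_\uparrow=\langle n\rangle$ in the initial state.*

By Sec. III, the upper bound is the supremum over $\delta$ and $\omega_R$ whenever $\rho_{ex}\ge p_*$. The rate is also continuous in $\delta$ and $\omega_R$. Hence, for each $N$ and each $\rho_{ex}\ge1$, the closure of the set of attainable rates is exactly

$$
\big[\min(\mathcal R_L,\mathcal R_H),\ \mathcal R_\infty(p_*)\big].\tag{11}
$$

The proofs apply beyond Eq. (2), as follows.

- The upper bound on $R$ holds for any finite Hermitian matrix $W$. This includes disorder, many cavity modes, and excitonic interactions of either sign.
- The upper bound on $\Gamma$ holds for any sign-free $W$.
- In both upper bounds, $W$ may differ before and after the hop. One then measures $E_f$ in Eq. (5) from the final ground state, and replaces $Z$ in Eq. (6) by $\sqrt{Z_iZ_f}$.
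- The lower bound does not need aligned modes.

We first reduce the upper bound to two inequalities for $H$ alone. We prove these in Secs. IV C and IV D, and the lower bound in Sec. IV E.

### B. Separating the initial and final states

Let $x_\mu=(b_\mu+b_\mu^\dagger)/2$ be the coordinates of the active molecule involved in the hop, and let $t_\mu$ be real parameters. Appendix B shows that

$$
e^{t\cdot x/2}e^{-\tau H}e^{t\cdot x/2}
=\exp\Big[\sum_\mu\frac{t_\mu^2}{8}\coth\frac{\omega_\mu\tau}{2}\Big]\,\mathcal D\,U\,\mathcal D^\dagger.\tag{12}
$$

Here $\mathcal D$ is a unitary displacement of the vibrations, and

$$
U=\mathcal T\exp\Big(-\int_0^\tau[H-h(s)n]\,ds\Big),\qquad
h(s)=\sum_\mu t_\mu\lambda_\mu\frac{\omega_\mu\cosh[\omega_\mu(s-\tau/2)]}{2\sinh(\omega_\mu\tau/2)}.\tag{13}
$$

The integrated field is $\kappa=\int_0^\tau h\,ds=\sum_\mu t_\mu\lambda_\mu$.

Suppose that all $t_\mu\lambda_\mu$ have the same sign. Then $h$ has a single sign, is symmetric about $\tau/2$, and grows in magnitude away from $\tau/2$. Define

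$$
F(\kappa)=\max_{0\le y\le1}J(y)e^{\kappa y}.
$$

For such fields we will prove

$$
\|\hat J^{1/2}U\hat J^{1/2}\|\le F(\kappa)\,\|e^{-\tau H}\|\qquad\text{for any }W,\tag{14}
$$

$$
\|\hat J^{1/2}U\hat J^{1/2}\|_2\le F(\kappa)\,\|e^{-\tau H}\|_2\qquad\text{for sign-free }W,\tag{15}
$$

where $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm.

To use these, define $S_\pm=\hat J^{1/2}e^{\pm t\cdot(x_1-x_2)/2}$, where the subscripts now label the two molecules. Since $S_+S_-=\hat J$, the numerator of Eq. (7) equals $\operatorname{Tr}[A_f(\tau)A_i(\tau')]$, with

$$
A_f(\tau)=S_+e^{-\tau H_f}S_+,\qquad A_i(\tau)=S_-e^{-\tau H_i}S_-.
$$

In each of these operators the active molecule carries $+t$ and the charged molecule carries $-t$. Equation (12) also applies to the charged molecule, on setting $n=1$ and $\lambda_\mu=d_\mu$. Both operators are therefore unitarily equivalent to

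$$
e^{g(\tau)}\,\big(\hat J^{1/2}U\hat J^{1/2}\big)\otimes e^{-\tau H_D},\qquad
g(\tau)=\sum_\mu\Big[\frac{t_\mu^2}{4}\coth\frac{\omega_\mu\tau}{2}-t_\mu d_\mu\Big].\tag{16}
$$

For $\Gamma$, the Cauchy–Schwarz inequality and Eq. (15) give

$$
\Gamma\le\frac{\|A_f(\beta/2)\|_2\,\|A_i(\beta/2)\|_2}{Z}\le F(\kappa)^2e^{2g(\beta/2)}.
$$

For $R$, set the ground-state energies to zero. Then $R=\operatorname{Tr}[A_f(\beta)P]$, where $P=S_-|\Psi_i\rangle\langle\Psi_i|S_-$. This operator has rank one, and $P\le A_i(\tau')$ for every $\tau'$. Thus $R\le\|A_f(\beta)\|\,\|A_i(\tau')\|$. Using Eq. (14) and letting $\tau'\to\infty$ gives $R\le F(\kappa)^2e^{g(\beta)+g(\infty)}$.

By Eq. (8), both cases take the form

$$
\mathcal R\le F(\kappa)^2\exp\sum_\mu\Big[\frac{t_\mu^2}{2\gamma_\mu}-2t_\mu d_\mu\Big].\tag{17}
$$

We now choose $t_\mu=2\gamma_\mu(d_\mu-p_*\lambda_\mu)$, which meets the sign condition because the modes are aligned. The concave functions $\ln[J(y)e^{\kappa y}]$ and $\tfrac12\ln\mathcal R_\infty(y)$ then have the same derivative at $p_*$. Hence $p_*$ maximizes both, and $F(\kappa)=J(p_*)e^{\kappa p_*}$. Substitution in Eq. (17) gives $\mathcal R\le\mathcal R_\infty(p_*)$, as claimed.

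The initial and final Hamiltonians were estimated separately, so they need not share the same $W$. For amplitudes of opposite sign or complex phase, write $\hat J=|\hat J|^{1/2}u|\hat J|^{1/2}$ with $u$ unitary. The same steps then give the upper bound with $|J^L|$ and $|J^H|$.

### C. Hopping from the ground state

In this section we prove Eq. (14). Both Eqs. (14) and (15) are continuous in the amplitudes, so we may take $J^L,J^H>0$.

Let $y$ be the point at which $F(\kappa)$ is attained. Optimality requires $(n-y)[J'+\kappa J(y)]\le0$ for $n=0,1$. Since $J$ is linear, this says

$$
0<\hat J\le J(y)\,[1+\kappa(y-n)].\tag{18}
$$

Shift $H$ so that its lowest eigenvalue is zero. The case $h=0$ is immediate, so assume $h\neq0$ and set $B=\operatorname{sgn}(\kappa)(y-n)$. Then

$$
U=e^{\kappa y}M,\qquad M=\mathcal T\exp\Big(-\int_0^\tau[H+|h(s)|B]\,ds\Big).
$$

By Eq. (18), $1+\kappa'B$ is strictly positive for all $0\le\kappa'\le|\kappa|$. We will show that

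$$
M\le(1+|\kappa|B)^{-1}.\tag{19}
$$

Since $M$ is norm continuous in $h\in L^1$, it suffices to treat symmetric step functions with the same integral. Number the steps outward from $s=\tau/2$, so that their heights obey $0<h_1\le h_2\le\cdots$. Let $\epsilon_l$ be the integral of $|h|$ over the $l$th pair of steps, and let $\kappa_l=\epsilon_1+\dots+\epsilon_l$. With $K_l=H/h_l+B$, the operator $M$ is built up by

$$
M_0=1,\qquad M_l=e^{-\epsilon_lK_l/2}M_{l-1}e^{-\epsilon_lK_l/2}.
$$

Because $H\ge0$, we have $K_l\ge K_{l+1}\ge B$.

We claim that $M_l\le(1+\kappa_lK_l)^{-1}$. This holds for $l=0$, where $\kappa_0=0$. If it holds for $l$, then $M_l\le(1+\kappa_lK_{l+1})^{-1}$, because inversion reverses the order of positive operators. Therefore

$$
M_{l+1}\le e^{-\epsilon_{l+1}K_{l+1}}(1+\kappa_lK_{l+1})^{-1}.
$$

The right-hand side is a function of one operator. Every $z$ in the spectrum of $K_{l+1}$ has $1+\kappa_lz>0$, so

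$$
e^{\epsilon_{l+1}z}(1+\kappa_lz)\ge(1+\epsilon_{l+1}z)(1+\kappa_lz)\ge1+\kappa_{l+1}z>0.
$$

This completes the induction. Using $K_l\ge B$ at the last step gives Eq. (19).

Combining Eqs. (18) and (19),

$$
0\le\hat J^{1/2}U\hat J^{1/2}\le\frac{e^{\kappa y}J(n)}{1+\kappa(y-n)}\le J(y)e^{\kappa y}=F(\kappa),
$$

which is Eq. (14). The only property of $H$ used here is that it is bounded below.

### D. Hopping from a thermal state

To prove Eq. (15) we must control every eigenvalue. We first do so for a constant field, by a counting argument in the spirit of the Birman–Schwinger principle.

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$. For $\theta>0$, define

$$
Y=\theta H-\kappa n,\qquad Q=e^{-Y/2}\hat Je^{-Y/2},
$$

and let $q_1\ge q_2\ge\cdots$ be the eigenvalues of $Q$. We claim that

$$
q_l\le F(\kappa)\,e^{-\theta E_l}\qquad\text{for all }l.\tag{20}
$$

To see this, rewrite Eq. (18) as

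$$
\hat J\le J(y)\big[1+(Y+\kappa y-\theta E_l)+\theta(E_l-H)\big].
$$

Multiply on both sides by $e^{-Y/2}$, and apply $1+z\le e^z$ to the operator $z=Y+\kappa y-\theta E_l$. This gives

$$
Q\le F(\kappa)e^{-\theta E_l}+\theta J(y)\,e^{-Y/2}(E_l-H)e^{-Y/2}.
$$

The last term is non-positive on vectors $\psi$ for which $e^{-Y/2}\psi$ is orthogonal to the first $l-1$ eigenvectors of $H$. These form a subspace of codimension at most $l-1$, so Eq. (20) follows from the min-max principle.

Next consider a field $h_\theta$, with $0<\theta\le\tau$, that equals $\kappa/\theta$ on $[0,\theta/2]\cup[\tau-\theta/2,\tau]$ and vanishes elsewhere. Its propagator is $U_\theta=e^{-Y/2}Ge^{-Y/2}$, with $G=e^{-(\tau-\theta)H}$. Hence

$$
\operatorname{Tr}[\hat JU_\theta\hat JU_\theta]=\operatorname{Tr}(QG)^2\le\operatorname{Tr}Q^2G^2
\le\sum_lq_l^2e^{-2(\tau-\theta)E_l}\le F(\kappa)^2\operatorname{Tr}e^{-2\tau H}.\tag{21}
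$$

The three inequalities are Cauchy–Schwarz, von Neumann's trace inequality [14], and Eq. (20).

Finally, $h$ is symmetric and monotone on each half of the interval. Slicing its graph horizontally therefore gives $h=\int h_\theta\,d\nu(\theta)$ for a probability measure $\nu$. For sign-free $W$, Appendix A expresses $\operatorname{Tr}[\hat JU\hat JU]$ as a sum over paths $n(s)$ with non-negative weights. Each weight is multiplied by $\exp\int_0^{2\tau}h\,n\,ds$, with $h$ extended periodically. The trace is thus convex in $h$, and

$$
\operatorname{Tr}[\hat JU\hat JU]\le\int\operatorname{Tr}[\hat JU_\theta\hat JU_\theta]\,d\nu(\theta)\le F(\kappa)^2\operatorname{Tr}e^{-2\tau H}.
$$

This is Eq. (15), and completes the proof of the upper bound.

### E. Lower bound

The lower bound is trivial if either amplitude vanishes, so take both positive. Integrating out the vibrations (Appendix A) gives

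$$
C(\tau,\tau')=\mathbb E\Big[J(n(0))\,J(n(\tau))\exp\Big(-\sum_\mu\omega_\mu^2\int_0^\tau\!ds\int_\tau^{\tau+\tau'}\!ds'\,D_\mu(s-s')\,m_\mu(s)\,m_\mu(s')\Big)\Big],\tag{22}
$$

where $m_\mu(s)=\lambda_\mu n(s)-d_\mu$. The average is over a probability measure on paths that is invariant under time translation. The kernel $D_\mu$ is positive, and $\omega_\mu^2\iint D_\mu=2\gamma_\mu$ over the region shown.

We apply Jensen's inequality, as in Feynman's treatment of the polaron [15], and use $\mathbb E[m(s)m(s')]\le\mathbb E[m^2]$. This gives

$$
\ln C\ge\mathbb E\Big[2\ln J(n)-2\sum_\mu\gamma_\mu m_\mu^2\Big]=(1-p_\uparrow)\ln\mathcal R_L+p_\uparrow\ln\mathcal R_H.
$$

Taking $\tau=\tau'=\beta/2$, or $\tau=\beta$ with $\tau'\to\infty$, proves the lower bound in Eq. (10).

## V. Limits on controlling hopping with matter-light coupling

### A. A single vibrational mode

For $\rho_{ex}\ge1$, a condensate can beat both bare rates if and only if $\mathcal R_\infty$ rises at $p=0$ and falls at $p=1$. For one mode this condition is

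$$
\frac{J^L-J^H}{J^L}<2\gamma\lambda d<2\gamma\lambda^2+\frac{J^L-J^H}{J^H}.\tag{23}
$$

Outside this window, no detuning, density or Rabi splitting improves on the faster bare process.

In the LUMO channel alone, enhancement is possible if and only if $2\gamma\lambda d>1$. This holds at every $\rho_{ex}>0$, since small $p$ is always accessible. The threshold arises because exciting the molecules improves the vibrational overlap but removes the unexcited molecules that this channel needs. Above threshold, and for $\lambda>0$, the optimum is

$$
p_*=1-\frac{\sqrt{(d-\lambda)^2+2/\gamma}-(d-\lambda)}{2\lambda}.\tag{24}
$$

The table evaluates the bound for the cases plotted in Ref. [10], which have $\lambda=1$ and $d=\pm2$. We take $\gamma=1$ and unit amplitude in the stated channel, and measure rates relative to the bare LUMO rate $R_0=e^{-8}$.

| Channel | $d$ | $p_*$ | $\sup R/R_0$ |
|---|---|---|---|
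| LUMO | $+2$ | $(3-\sqrt3)/2$ | $9.56$ |
| LUMO | $-2$ | $0$ | $1$ |
| HOMO | $+2$ | $1$ | $e^6\approx403$ |
| HOMO | $-2$ | $(\sqrt6-2)/2$ | $7.56\times10^{-3}$ |

The largest entry is the bare rate for an excited molecule, so hybridization with light cannot improve on it. The first and last entries do require hybridization. The last is about 167 times the bare HOMO rate for that molecule.

### B. Many modes and low-frequency modes

Equation (10) treats all vibrational frequencies on the same footing. For modes with $\beta\omega_\mu\ll1$ the relevant rate is $\Gamma$. Their contribution to Eq. (9) becomes the activation factor $e^{-\beta\Lambda(p)/4}$, with

$$
\Lambda(p)=2\sum_\mu\omega_\mu(d_\mu-p\lambda_\mu)^2.
$$

If $d_\mu=\eta\lambda_\mu$ with $0<\eta<1$, the choice $p=\eta$ removes the dressing of all these modes at once, whatever their frequencies. For $\eta=1/2$ and $J^L=J^H=J$, the exact range of the rate at $\rho_{ex}\ge1$ is

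$$
J^2\exp\Big[-\tfrac12\sum_\mu\gamma_\mu\lambda_\mu^2\Big]\le\mathcal R\le J^2.
$$

The attainable enhancement thus grows exponentially with the total Huang–Rhys factor, and is not limited to two orders of magnitude.

When the modes are not aligned, a weaker upper bound still holds for sign-free $W$:

$$
\mathcal R\le\max_{0\le p\le1}J(p)^2\exp\Big[-2\sum_\mu\gamma_\mu\min_{0\le y_\mu\le p}(d_\mu-y_\mu\lambda_\mu)^2\Big].\tag{25}
$$

To prove this, take $p$ and $y_\mu$ at their optimal values, and set $t_\mu=2\gamma_\mu(d_\mu-y_\mu\lambda_\mu)$. The kernel of $U$ is non-negative and increases with $h$. Deleting from $h$ the terms with $t_\mu\lambda_\mu<0$ can therefore only increase the norms in Eqs. (14) and (15). So Eq. (17) holds with $\kappa$ replaced by $\kappa_+=\sum_\mu\max(t_\mu\lambda_\mu,0)$.

Now $t_\mu\lambda_\mu>0$ implies $y_\mu=p$, while $t_\mu\lambda_\mu<0$ implies $y_\mu=0$. Hence $\kappa_+p=\sum_\mu t_\mu\lambda_\mu y_\mu$. Half the logarithmic derivative of the function maximized in Eq. (25) is $J'/J+\kappa_+$, so $F(\kappa_+)=J(p)e^{\kappa_+p}$ as before. Substitution gives Eq. (25).

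That function is log-concave in $p$. It follows that the LUMO channel cannot be enhanced, for any vibrational spectrum, if $2\sum_\mu\gamma_\mu\max(\lambda_\mu d_\mu,0)\le1$.

### C. Low excitation density

For $\rho_{ex}<p_*$, Eq. (10) remains valid but we do not claim that it is sharp. Here we give a density-dependent bound on the ground-state process studied in Ref. [10]. We take one mode, $J^L=1$, $J^H=0$ and $\lambda d>0$.

The amplitude of this process is the ground-state expectation of $(1-n)|d\rangle\langle d|$, where $|d\rangle$ is a coherent state. Since $\|e^{-tx/2}|d\rangle\|^2=e^{t^2/8-td}$, we have $|d\rangle\langle d|\le e^{t^2/8-td}e^{tx}$. We choose $t=2d$, so that $\kappa=2\lambda d$. At inverse temperature $\tau$, Eq. (12) and the path expansion give

$$
\big\langle(1-n)|d\rangle\langle d|\big\rangle\le e^{d^2[\coth(\omega\tau/2)-3]/2}\;\mathbb E\big[(1-n(0))e^{\kappa Y(0)}\big].
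$$

Here $Y(s)=\frac\omega2\int_0^\tau D(s-s')n(s')\,ds'$ is a weighted average of the path. It lies in $[0,1]$, has mean $p_\uparrow$, and obeys $Y''=\omega^2(Y-n)$. Integrating by parts around the periodic path,

$$
\oint(1-n)e^{\kappa Y}ds=\oint\Big[1-Y-\frac{\kappa Y'^2}{\omega^2}\Big]e^{\kappa Y}ds\le\oint(1-Y)e^{\kappa Y}ds.
$$

Let $c\ge0$ be the smallest constant such that $(1-y)e^{\kappa y}\le1+cy$ on $[0,1]$. Using translation invariance and $p_\uparrow\le\rho_{ex}$, and letting $\tau\to\infty$, we obtain

$$
\lim_{\beta\to\infty}R\le e^{-2d^2}(1+c\rho_{ex})^2.\tag{26}
$$

For $\lambda=1$ and $d=2$, $c\approx5.7$. At $\rho_{ex}=0.01$ this process is therefore enhanced by at most 12%, whatever the detuning, Rabi splitting or system size.

## VI. Conclusions

We have determined the range of incoherent hopping rates that a polariton condensate can produce in the HTC model, for aligned modes and non-negative hopping amplitudes. Although the full problem involves dark states, upper polaritons and vibrational sidebands, this range equals that of the single function $\mathcal R_\infty(p)$. No intermediate coupling or resonance does better than polaron decoupling at the optimal excited fraction. No condensate slows hopping below the slower bare rate. The largest possible enhancement can thus be found from molecular parameters alone.

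The upper bound is not shown to be sharp for $\rho_{ex}<p_*$, for modes that are not aligned, or for amplitudes of opposite sign. When $0<p_*<1$, we approach it only for Rabi splittings large compared with the vibronic energy scales. The results also assume equilibrium at fixed excitation number, harmonic modes with state-independent frequencies, and a cavity that does not couple to the charged molecule or to the hop itself. Whether a driven, lossy condensate can exceed the bound is a question for future work.

## Appendix A: Expansion in electronic paths

In this appendix we derive the path representation used above. Choose a basis $|\alpha\rangle$ of the electronic and photonic space that diagonalizes all $n_m$. Then

$$
H=W_{\rm off}+\sum_\alpha|\alpha\rangle\langle\alpha|\otimes H_\alpha,
$$

where each $H_\alpha$ describes displaced oscillators, plus a constant.

Expanding $e^{-\tau H}$ in $W_{\rm off}$ gives a sum over piecewise constant paths $\alpha(s)$. Each jump contributes a factor $-W_{\alpha\alpha'}$, and each interval of length $\Delta$ contributes a propagator $e^{-\Delta H_\alpha}$. By Hölder's inequality [14], the product of propagators has trace norm at most $\max_\alpha\operatorname{Tr}e^{-\tau H_\alpha}$. The terms with $l$ jumps therefore sum to $O(\mathrm{const}^l/l!)$, and the series converges in trace norm. A field $h(s)$ multiplies each path by $\exp\int h\,n\,ds$.

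Oscillator propagators have positive kernels in the position basis. For sign-free $W$, every path thus has a non-negative weight. The normalized weights in $\operatorname{Tr}e^{-LH}$ define the measure $\mathbb E$ on closed paths of period $L$, which is translation invariant. In Eq. (2), every basis state is connected to the purely photonic state. The kernel is then strictly positive, and the ground state is unique by the Perron–Frobenius theorem.

For one oscillator with Hamiltonian $\omega b^\dagger b-\omega f(s)(b+b^\dagger)$, the trace relative to that at $f=0$ is the standard Gaussian factor [15]

$$
\exp\Big[\frac{\omega^2}{2}\iint D(s-s')f(s)f(s')\,ds\,ds'\Big],\qquad
D(s)=\frac{\cosh[\omega(|s|-L/2)]}{\sinh(\omega L/2)}.\tag{A1}
$$

For Eq. (7), set $L=\tau+\tau'$. Write $m=m_{\rm in}+m_{\rm out}$, where $m_{\rm in}$ is the part supported on $(0,\tau)$. In the numerator, the two molecules feel $f=d+m_{\rm in}$ and $f=d+m_{\rm out}$. In the denominator, they feel $f=d$ and $f=d+m$. All other factors agree, and the exponents differ by $-\omega^2\iint D\,m_{\rm in}m_{\rm out}$. This gives Eq. (22). Direct integration gives

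$$
\omega^2\int_0^\tau ds\int_\tau^Lds'\,D(s-s')=2[D(0)-D(\tau)]=2\gamma.
$$

## Appendix B: Gaussian identity

Here we derive Eq. (12). The modes can be treated one at a time, so we drop the label $\mu$. Define

$$
V(s)=e^{\xi(s)b^\dagger}e^{\zeta(s)b},\qquad \xi=-ke^{-\omega(s-\tau/2)},\qquad \zeta=ke^{\omega(s-\tau/2)},
$$

with $k=t/[4\sinh(\omega\tau/2)]$. Conjugation by $V$ sends $b\to b-\xi$ and $b^\dagger\to b^\dagger+\zeta$. Therefore

$$
VHV^{-1}=H+\omega(\zeta b-\xi b^\dagger-\xi\zeta)-\omega\lambda(\zeta-\xi)n,
$$

$$
V'V^{-1}=\omega(\zeta b-\xi b^\dagger-\xi\zeta).
$$

Since $\omega\lambda(\zeta-\xi)=h$, the operator $V(s)e^{-sH}V(0)^{-1}$ solves the equation that defines $U$. Hence $U=V(\tau)e^{-\tau H}V(0)^{-1}$.

Let $u=(t/4)\coth(\omega\tau/2)$ and $\mathcal D=e^{u(b^\dagger-b)}$. The Baker–Campbell–Hausdorff formula gives

$$
V(0)^{-1}=e^{-k^2}V(\tau)^\dagger,\qquad V(\tau)=e^{k^2/2-ut/4}\,\mathcal D^\dagger e^{tx/2}.
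$$

Thus $U=e^{-ut/2}\,\mathcal D^\dagger e^{tx/2}e^{-\tau H}e^{tx/2}\mathcal D$, which is Eq. (12).

Although $V$ is unbounded, these steps are valid along each electronic path, where every factor maps coherent states to multiples of coherent states. The resulting sum over paths converges in trace norm by Appendix A. This also shows that the left side of Eq. (12) is trace class.

## Appendix C: Convergence at large Rabi splitting

At fixed $\delta/\omega_R$ and up to a constant, $H=\omega_RW_0+H_v$, where $H_v$ is the vibrational part of Eq. (1). We choose the constant so that the lowest eigenvalue of $W_0$ is zero. Its ground state $\chi$ is unique by the Perron–Frobenius theorem, and hence permutation symmetric. The excited fraction $p=\langle\chi|n|\chi\rangle$ is continuous in $\delta/\omega_R$. It tends to $0$ as $\delta/\omega_R\to-\infty$, and to $\min(1,\rho_{ex})$ as $\delta/\omega_R\to+\infty$.

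As $\omega_R$ increases, the quadratic form of $H$ increases to that of $H_\infty=\langle\chi|H_v|\chi\rangle$ on the subspace with electronic state $\chi$, and diverges outside this subspace. For such an increasing family of closed forms, the resolvents converge strongly to the resolvent of the limit, extended by zero [16]. These resolvents are compact and decreasing, so they converge in norm. Consequently the eigenvalues converge, as does the projector onto the non-degenerate ground state.

The traces $\operatorname{Tr}e^{-\tau H}$ converge by dominated convergence. Together with norm convergence, this gives $e^{-\tau H}\to|\chi\rangle\langle\chi|\otimes e^{-\tau H_\infty}$ in trace norm [14]. Both rates therefore converge to their values with $n$ replaced by the constant $p$. Equation (22) then gives Eq. (9).
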